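\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\z}{\zeta}
\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ot}{\otimes}
\newcommand{\Sq}{\widetilde{Sq}{}}
\newcommand{\BP}{\widetilde{\beta P}{}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Associativity for Productive Elements in Group Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
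\keywords{Group cohomology, productive element, diagonal approximation, $A_\infty$-algebra}

\begin{abstract}
A cohomology class $\z$ of a finite group is productive exactly when the algebraic sphere $\bP(\z)$ with $k$-invariant $\z$ has a homotopy counital diagonal. For every finite group and in every characteristic, we determine when this diagonal can be chosen homotopy coassociative. In characteristic $2$, if the Sylow $2$-subgroups are elementary abelian, we list the productive classes and show that each has a diagonal which is coassociative up to all higher homotopies. This fails for general groups, and the first failure can occur in arbitrarily high arity. For classes of degree two we solve the problem for all groups and all arities.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$, a field $k$ of characteristic $p>0$, and a nonzero class $\z\in H^n(G,k)$ with $n\geq1$. Write $L_\z$ for the kernel of the corresponding map $\Omega^nk\to k$. One says that $\z$ is \emph{productive} if it acts as zero on $\Ext^*_{kG}(L_\z,L_\z)$.

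Let $\bP(\z)$ be the complex of projective $kG$-modules with the homology of an $(n-1)$-sphere and $k$-invariant $\z$, and let $\epsilon$ be its augmentation. By a \emph{diagonal} we mean a chain map $\Delta:\bP(\z)\to\bP(\z)\ot\bP(\z)$ with $(1\ot\epsilon)\Delta\simeq1\simeq(\epsilon\ot1)\Delta$. A tilde on a Steenrod operation $\theta$ denotes its semilinear extension: $\tilde\theta(\sum\lambda_iu_i)=\sum\lambda_i^p\theta u_i$ for $\lambda_i\in k$ and $u_i\in H^*(G,\F_p)$. Our starting point is the following theorem, which contains the criteria of Carlson \cite{Carlson} and Langer \cite{Langer}.

\begin{thm}[Yal\c c\i n {\cite[Theorems 1.2 and 1.3]{Yalcin}}]\label{thm:Y}
The class $\z$ is productive if and only if $\bP(\z)$ has a diagonal. A diagonal exists if $p>2$ and $n$ is even. For $p=2$ it exists if and only if $\Sq^{n-1}\z\in(\z)$.
\end{thm}

A diagonal gives a unital product on cohomology, but the theorem does not say whether the product is associative. To study this we pass to the dual of $\bP(\z)$. Let $\bP$ be a projective resolution of $k$, and let $K$ be the mapping cone of a cocycle $z:\bP[-n]\to k$ representing $\z$. There is an exact sequence
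\[
H^{i-n}(G,k)\xrightarrow{\ \z\ }H^i(G,k)\xrightarrow{\ \eta\ }H^i(G,K)\xrightarrow{\ \partial\ }H^{i-n+1}(G,k).
\]
For $2\le m\le\infty$, we call $\z$ \emph{$A_m$-productive} if $K$ has a $kG$-linear $A_m$-algebra structure with strict unit $1\in k$. As explained in Section \ref{sect:prelim}, $A_2$-productive means productive, and $A_3$-productive means that some diagonal is homotopy coassociative. The class is $A_\infty$-productive when $K$ is equivalent, compatibly with the unit, to a dg algebra on which $G$ acts by automorphisms.

When $p$ and $n$ are both odd, $\z$ is not productive (see Section \ref{sect:A3}). Our first result settles homotopy coassociativity in all remaining cases.

\begin{thm}\label{thm:A3}
Let $G$ be any finite group and $0\neq\z\in H^n(G,k)$, $n\geq 1$.
\begin{enumerate}
\item If $p=2$, then $\z$ is $A_3$-productive if and only if there is a $v\in H^{n-1}(G,k)$ with
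\[
\Sq^{n-1}\z=v\z\qquad\text{and}\qquad v\,\Sq^{n-2}\z\in(\z).
\]
A diagonal is homotopy cocommutative if and only if $\Sq^{n-2}\z\in(\z)$.
\item If $p=3$ and $n$ is even, then $\z$ is $A_3$-productive if and only if
\[
\eta\big(\BP^{\,n/2-1}\z\big)=\varepsilon_n\,\partial\omega\cdot\omega\quad\text{for some }\omega\in H^{2n-2}(G,K).
\]
Here $\varepsilon_n$ is a sign independent of $G$ and $\z$. If $\z$ is not a zero divisor, the condition says that $\BP^{\,n/2-1}\z\in(\z)$.
\item If $p\geq5$ and $n$ is even, then $\z$ is $A_{p-1}$-productive.
\end{enumerate}
\end{thm}

The strongest conceivable form of Theorem \ref{thm:Y} would say that productive classes are $A_\infty$-productive. This is false, already for a group of order $16$ over $\F_2$ (Example \ref{ex:16}). Our second result proves it for a large family of groups.

\begin{thm}\label{thm:elab}
Let $p=2$, and suppose that $G$ has an elementary abelian Sylow $2$-subgroup $E$. The following are equivalent.
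\begin{enumerate}
\item $\z$ is productive.
\item $\z$ is $A_\infty$-productive.
\item In the polynomial ring $H^*(E,\bar k)$, every irreducible factor of $\operatorname{res}_E\z$ of multiplicity one is a scalar multiple of an element of $H^1(E,\F_2)$.
\end{enumerate}
\end{thm}

In degree two we obtain a complete answer. Put $\Lambda_m=k[t]/(t^{m+1})$, $\Lambda_\infty=k[[t]]$ and $U_m=1+t\Lambda_m$. The coefficient of $t$ defines a homomorphism $U_m\to k$.

For a homomorphism $\varphi:G\to(k,+)$ with kernel $N$, let $J_\varphi$ be the augmentation ideal of $\Z[G/N]$. We also write $\varphi$ for the $G$-map $J_\varphi\to k$, $g-1\mapsto\varphi(g)$. Let $V_\varphi\subseteq H^2(G,k)$ be the $k$-span of the reductions of the classes in $\tr_N^GH^2(N,\Z)$.

\begin{thm}\label{thm:two}
Let $G$ be any finite group, $p$ any prime, and $0\ne\z\in H^2(G,k)$.
\begin{enumerate}
\item For $2\le m\le\infty$, the class $\z$ is $A_m$-productive if and only if it lifts to $H^2(G,U_m)$ for some action of $G$ on the $k$-algebra $\Lambda_m$ which is trivial modulo $t^2$.
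\item The class $\z$ is $A_\infty$-productive if and only if $\z\in\varphi_*H^2(G,J_\varphi)+V_\varphi$ for some $\varphi\in\Hom(G,k)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item A nonzero class in $H^2(G,\F_2)$ is $A_\infty$-productive if and only if it is $w_2$ of a two-dimensional real representation.
\item For every power $q>2$ of $p$, there is a class in $H^2((\Z/q)^2,k)$ which is $A_{q-1}$-productive but not $A_q$-productive.
\item Let $G$ be an abelian $p$-group and $k\neq\F_2$. All productive classes of $G$ are $A_\infty$-productive if and only if $G$ is cyclic or an elementary abelian $2$-group.
\end{enumerate}
\end{cor}

Thus the bound in Theorem \ref{thm:A3}(3) is sharp, and no fixed finite arity detects $A_\infty$-productivity for all groups. We do not obtain a closed criterion for arbitrary groups when $n\geq3$ and $m\geq4$.

The closest earlier work concerns quotients of ring spectra. Over even rings, Strickland \cite{Strickland} proved homotopy associativity and expressed the commutator by a power operation, and $A_\infty$-structures exist by Angeltveit \cite{Angeltveit} and Hahn--Wilson \cite{HW}. Theorem \ref{thm:A3}(3) is the analogue of the classical $A_{p-1}$-structure on the mod $p$ Moore spectrum (see \cite{Angeltveit}). Burklund's theorem \cite[Theorem 1.5]{Burklund} shows that the powers $\z^e$, $e\geq2$, of a productive class are $A_\infty$-productive, but it does not apply to $\z$ itself. Willumsgaard \cite[Theorem C]{Will} obtains homotopy associativity when the cup-one square vanishes, which corresponds to $v=0$ in Theorem \ref{thm:A3}(1).

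We use Koszul duality with curvature \cite{Pos}. Without a group action, the link between two-cell algebras and power series is due to Lazarev \cite{Lazarev} and Dwyer--Greenlees--Iyengar \cite{DGI}. Comparing associators with commutators is familiar from work on Moore spectra, such as \cite{Oka}.

\section{Preliminaries on products}\label{sect:prelim}

Complexes are graded cohomologically, and the terms of $\bP$ are finitely generated. We write $\cD(kG)$ for the derived $\infty$-category with tensor product $\ot_k$, and $[-,-]$ for homotopy classes of maps in it. Let $\eta:k\to K$ be the inclusion and $\partial:K\to\bar K=\bP[1-n]$ the projection. Then $\eta$ is dual to $\epsilon:\bP(\z)\to k$, so diagonals correspond to products on $K$ with homotopy unit $\eta$.

\begin{lem}\label{lem:low}
Every homotopy unital product on $K$ is represented by a strictly unital chain map. If such a product exists, then $\z$ acts as zero on $K$, and $[\bar K^{\ot r}[i],K]\to[K^{\ot r}[i],K]$ is injective for all $r$ and $i$.
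\end{lem}

\begin{proof}
On the subcomplex $K\ot1+1\ot K$, the product differs from the fold map by an element coming from $[k[1],K]=H^{-1}(G,K)=0$. The quotient $\bar K^{\ot2}$ is a bounded above complex of projectives. Hence every extension of the fold map in $\cD(kG)$ is realized by a chain map extending it.

The product splits $\eta^{\ot r}\ot1:K\to K^{\ot r}\ot K$. For $r=1$ this shows that $\z$ acts as zero. The injectivity follows because the dual of $\partial$ is a shift of $\eta$.
\end{proof}

The commutator and the associator of a strictly unital product factor through $\bar K^{\ot2}$ and $\bar K^{\ot3}$. So the lemma gives the descriptions of $A_2$- and $A_3$-productivity stated in the introduction.

\subsection{The Stasheff identities}
Put $Q=\bar K[1]$ and $I=Q^*$. After the usual suspension, a strictly unital $A_m$-structure consists of maps
\[
(u_r,\mu_r):Q^{\ot r}\to K[1]=k[1]\oplus Q,\qquad 1\le r\le m,
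\]
where $u_1=z$ and $\mu_1$ is the differential. On the truncated tensor algebra $\prod_{1\le r\le m}I^{\ot r}$, the $\mu_r$ define a derivation $D$ of degree $1$, and the $u_r$ define an invariant element $w$ of degree $2$. With suitable signs, the Stasheff identities read
\begin{equation}\label{eqn:curved}
D^2=[w,-],\qquad Dw=0.
\end{equation}
We spell out arities two and three. Write $d$ for the differential of any Hom-complex. On $\Hom_{kG}(Q^{\ot r},K[1])$ it is $d(u,f)=(zf-du,\,df)$. A product is a pair $\phi=(u,\mu)$ on $Q^{\ot2}$ with
\begin{equation}\label{eqn:A2}
d\phi=(0,\ z\ot1-1\ot z).
\end{equation}
It extends to an $A_3$-structure if and only if its associator
\begin{equation}\label{eqn:A3}
\alpha(\phi)=\phi\,(\mu\ot1+1\ot\mu)+(0,\ 1\ot u-u\ot1)
\end{equation}
is a coboundary.

\subsection{Transfer of structure}

\begin{lem}\label{lem:transfer}
Let $A^{1}\subseteq A^{2}\subseteq\dots\subseteq A^{m}$ be quasi-isomorphisms of complexes of $kG$-modules. Suppose given associative $kG$-chain maps $A^i\ot A^j\to A^{i+j}$ for $i+j\le m$, compatible with the inclusions, and with a unit $k\to A^1$ isomorphic to $\eta$ in $\cD(kG)$. Then $\z$ is $A_m$-productive.
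\end{lem}

\begin{proof}
This is Kadeishvili's induction. As $\bar K$ is a bounded above complex of projectives, there is a quasi-isomorphism $f_1:K\to A^1$ preserving $1$. We construct the operations on $K$ together with the components $f_r:K^{\ot r}\to A^r$ of a strictly unital $A_m$-morphism. In arity $r$ both maps are prescribed on tensors with a factor $1$. The obstruction to extending them is a cohomology class of $\Hom_{kG}(\bar K^{\ot r},\operatorname{cone}(K\to A^r))$, and this complex is acyclic.
\end{proof}

Call a map $f:L\to\mathbf 1$ in a stable symmetric monoidal $\infty$-category \emph{associative} if $\mathbf 1\to\operatorname{cone}(f)$ is the unit of an $E_1$-algebra. Every $E_1$-algebra in $\cD(kG)=\operatorname{Fun}(BG,\cD(k))$ is represented by a dg algebra with a $G$-action \cite[7.1.4.6 and 1.3.4.25]{HA}. Every strictly unital $A_\infty$-algebra is naturally equivalent to its enveloping dg algebra. By Lemma \ref{lem:transfer}, it follows that $\z$ is $A_\infty$-productive if and only if $\z:k[-n]\to k$ is associative.

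\begin{lem}\label{lem:products}
A tensor product of associative maps is associative. The Euler class of a $k$-orientable real representation $V$ of $G$ is associative.
\end{lem}

\begin{proof}
If the algebras $A$ and $A'$ are the cones of $f$ and $f'$, then the algebra $A\times_{A\ot A'}A'$ is the cone of $f\ot f'$. The cone of the Euler class is the cochain algebra of the sphere $S(V)$.
\end{proof}

\section{Curved algebras}\label{sect:curved}

Let an affine algebraic group $B$ act on $X$, where $X$ is a point or the projective line. A \emph{sheaf} will mean a flat $B$-equivariant quasi-coherent $\cO_X$-module. Complexes of such sheaves compute tensor products in the derived category $\cD(X/B)$ of the quotient stack.

A \emph{curved algebra of length $m$} is a sheaf of graded nonunital algebras with a multiplicative filtration $\fa=F^1\supseteq\dots\supseteq F^{m+1}=0$ with flat quotients, a filtered derivation $D$ of degree $1$, and an invariant section $w$ of degree $2$, satisfying \eqref{eqn:curved}. Then $\gr\fa$ is a dg algebra. We also require that $\gr^1\fa\simeq\cL[i]$ for a line bundle $\cL$, and that the products $(\gr^1\fa)^{\ot j}\to\gr^j\fa$ are quasi-isomorphisms for $j\le m$. For $m=\infty$ we mean a compatible tower of such objects. The image of $w$ in $\gr^1\fa$ defines the \emph{leading term} $\bar w:\cL^{-1}[-i-2]\to\cO_X$.

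\begin{prop}\label{prop:curved}
If $m=\infty$, then $\bar w$ is associative in $\cD(X/B)$. For any $m$, if $X$ is a point, $B=G$ and $\bar w=\z$, then $\z$ is $A_m$-productive.
\end{prop}

\begin{proof}
Let $C=\bigoplus_{r\geq0}\fa[1]^{\ot r}$ be the tensor coalgebra, with the coderivation defined by $w$, $D$ and the product. It squares to zero by \eqref{eqn:curved}. Give $C$ the total filtration and put $C_j=C/F^{j+1}$ for $j\le m$. The coproduct induces coassociative chain maps $C_{j+l}\to C_j\ot C_l$, with counit $C_j\to C_0=\cO_X$. The dual of $C_1$ is the cone of $\pm\bar w$.

The kernel of $C_j\to C_{j-1}$ is the weight $j$ part of the bar construction of $\gr\fa$. In weights at most $m$, the algebra $\gr\fa$ is quasi-isomorphic to the free algebra on $\gr^1\fa$. So this kernel is acyclic for $2\le j\le m$.

If $m=\infty$, the derived duals of the $C_j$ form a filtered $E_1$-algebra. Its colimit is an $E_1$-algebra equivalent to the dual of $C_1$. For the second assertion, apply Lemma \ref{lem:transfer} to the $k$-duals of the $C_j$.
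\end{proof}

Now let $Y$ be an affine $B$-variety with a $k$-point. Let $\Lambda$ be a sheaf of commutative filtered algebras with $F^{m+1}\Lambda=0$ and $\gr\Lambda=\bigoplus_{0\le j\le m}\cL^j$, or a tower of these if $m=\infty$. A \emph{multiplicative cocycle} is an invariant section $c$ of $1+F^1\Lambda$ over $Y^3\times X$ with
\[
c(y_0,y_1,y_2)\,c(y_0,y_2,y_3)=c(y_1,y_2,y_3)\,c(y_0,y_1,y_3).
\]

\begin{lem}\label{lem:cocycle}
The class of $c-1$ modulo $F^2\Lambda$ in $H^2(X/B,\cL)$ is the leading term of a curved algebra of length $m$.
\end{lem}

\begin{proof}
We adapt the twisted cochains of Toledo and Tong \cite{TT}. Regard $\mathcal A^i=k[Y]^{\ot(i+1)}\ot\Lambda$ as functions of $y_0,\dots,y_i$. For $f\in\mathcal A^i$ and $f'\in\mathcal A^j$ put
\begin{align*}
(f*f')(y_0,\dots,y_{i+j})&=c(y_0,y_i,y_{i+j})\,f(y_0,\dots,y_i)\,f'(y_i,\dots,y_{i+j}),\\
(\delta f)(y_0,\dots,y_{i+1})&=\sum_{l=1}^{i}(-1)^lf(y_0,\dots,\widehat{y_l},\dots,y_{i+1}).
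\end{align*}
The cocycle identity says that $*$ is associative. Since $\delta$ omits only inner vertices, it is a derivation, and $\delta^2=0$. Let $\iota\in\mathcal A^1$ be the constant function $1$. Then $D=\delta+[\iota,-]$ and $w=\delta\iota+\iota*\iota=c-1$ satisfy \eqref{eqn:curved}. Take $\fa=F^1\mathcal A$. The complex $\gr^j\fa$ is the \v Cech resolution of $\cL^j$ for $Y\times X\to X$, and the product on $\gr\fa$ is the cup product.
\end{proof}

\section{Proof of Theorem \ref{thm:A3}}\label{sect:A3}

Each $Q^{\ot r}$ is a shifted projective resolution of $k$. So cocycles on it with values in $Q^{\ot s}$ or $K[1]$ represent classes in $H^*(G,k)$ or $H^*(G,K)$. Let $T$ be the symmetry of $Q^{\ot2}$, let $\rho(a\ot b\ot c)=\pm\, b\ot c\ot a$ with the Koszul sign, and let $\nu=1+\rho+\rho^2$. Note that
\[
z\ot1-1\ot z=(z\ot1)(1-T),\qquad(\mu\ot1)\rho=T(1\ot\mu).
\]
If $p$ and $n$ are odd, then $T\simeq-1$. The first map then represents $2\z\neq0$, so \eqref{eqn:A2} has no solution. In all other cases, permutations of the factors are homotopic to the identity.

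\begin{proof}[Proof of (1)]
There are no signs, so we identify $Q$ with $\bP$, with augmentation $\epsilon$. A chain map between tensor powers of $\bP$ which raises homological degree is null-homotopic. Choose self-maps $H,H'$ of $\bP^{\ot2}$ with
\[
dH=1+T,\qquad dH'=(1+T)H.
\]
By Steenrod's construction, $(z\ot z)H$ and $(z\ot z)H'$ represent $\Sq^{n-1}\z$ and $\Sq^{n-2}\z$.

Equation \eqref{eqn:A2} says that $\mu=(z\ot1)H+\hat v$ for a chain map $\hat v$, and that $du=(z\ot z)H+z\hat v$. So the classes $v=[\hat v]$ that come from products are exactly those with $\Sq^{n-1}\z=v\z$. Fix such a product $\phi=(u,\mu)$. Its commutator is $\kappa=\phi(1+T)$, and
\[
d\big(\phi H+(0,(z\ot1)H')\big)=\kappa+\big((z\ot z)H',0\big).
\]
Hence $[\kappa]=\eta(\Sq^{n-2}\z)$. With Lemma \ref{lem:low}, this proves the assertion about cocommutativity.

Next, $\alpha(\phi)\simeq\alpha(\phi)\nu$ because $\nu\simeq3=1$, and \eqref{eqn:A3} gives $\alpha(\phi)\nu=\kappa(\mu\ot1)\nu$. Put
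\[
M=\big(\mu\ot1+H(z\ot1\ot1)\big)\nu:\bP^{\ot3}\to\bP^{\ot2}.
\]
Since $T(z\ot1\ot1)\rho=1\ot z\ot1$, we have
\[
dM=\big(1\ot z\ot1+T(z\ot1\ot1)\big)\nu=0.
\]
Also $\kappa H$ is a cocycle, because $\kappa(1+T)=0$. Thus $\kappa H(z\ot1\ot1)\nu$ represents $\z\cdot[\kappa H]$, which is zero by Lemma \ref{lem:low}. It follows that $[\alpha(\phi)]=[M]\cdot[\kappa]$.

It remains to identify $[M]$. As $(\epsilon\ot\epsilon)H=0$ for degree reasons,
\[
(\epsilon\ot\epsilon)M=(\epsilon\hat v\ot\epsilon)\nu+zJ,\qquad\text{where }J=(1\ot\epsilon\ot\epsilon)(H\ot1)\nu .
\]
Now $dJ=(1\ot\epsilon\ot\epsilon+\epsilon\ot1\ot\epsilon)\nu=0$, and $J$ raises homological degree, so $J\simeq0$. Hence $[M]=v$ and $[\alpha(\phi)]=\eta(v\,\Sq^{n-2}\z)$.
\end{proof}

\begin{proof}[Proof of (2)]
The $(-1)$-eigenspace of $T$ is contractible. So we can choose $H$ with $dH=1-T$ and $TH=HT=-H$. Put $\mu=(z\ot1)H$. Then $z\mu=0$ and $\mu T=-\mu$, so $\phi_0=(0,\mu)$ is a product. Define maps $Q^{\ot3}\to Q$ by
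\[
f_0=z\ot1\ot z,\qquad f_1=z\ot\mu,\qquad f_2=\mu(\mu\ot1).
\]
From $d\mu=z\ot1-1\ot z$ we obtain
\begin{align*}
d(0,f_0)&=(z^{\ot3},0),& d(0,f_1)&=-(0,f_0)(1-\rho),\\
d(0,f_2)&=-(0,f_1)\nu,&\alpha(\phi_0)&=(0,f_2)(1-\rho).
\end{align*}
Let $W$ be the $3$-skeleton of the periodic resolution for $\Z/3=\langle\rho\rangle$. Consider the $\Z/3$-equivariant cochains on $W$ with values in $\Hom_{kG}(Q^{\ot3},K[1])$. Up to a shift, their cohomology is $H^*(G,K)\ot H^{\le3}(\Z/3,k)$. The four formulas say that $(z^{\ot3},0)$, placed on $W_0$, is cohomologous to $\pm\alpha(\phi_0)$, placed on $W_3$. The cocycle $z^{\ot3}$ represents the total Steenrod power of $\z$, whose coefficient at $H^3(\Z/3,k)$ is $\pm\BP^{\,n/2-1}\z$ \cite[Section 4.5]{Benson}. Therefore $[\alpha(\phi_0)]=\pm\eta(\BP^{\,n/2-1}\z)$.

Every product has the form $\phi_0+\omega$ for a cocycle $\omega=(u,\hat v)$. By Lemma \ref{lem:low}, the class of its associator depends only on $[\omega]\in H^{2n-2}(G,K)$. By \eqref{eqn:A3}, the associator is the sum of $\alpha(\phi_0)$, a term linear in $\omega$, and $\omega(\hat v\ot1+1\ot\hat v)$. The last term represents $\pm2\,\partial[\omega]\cdot[\omega]$.

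The substitution $\phi\mapsto-\phi T$ fixes $\phi_0$ and changes the sign of $[\omega]$. It composes $\alpha(\phi)$ with the reversal of the three factors, so it preserves $[\alpha(\phi)]$. Hence the linear term is zero in cohomology, and the criterion follows. If $\z$ is not a zero divisor, then $\partial=0$ on cohomology.
\end{proof}

\begin{proof}[Proof of (3)]
The complex $I$ is quasi-isomorphic to the even shift $k[n-2]$. So $I^{\ot j}\to\operatorname{Sym}^jI$ is a quasi-isomorphism for $j<p$. The truncated symmetric algebra $\bigoplus_{j=1}^{p-1}\operatorname{Sym}^jI$, with its usual differential and the central element $w=z$, is then a curved algebra of length $p-1$. Apply Proposition \ref{prop:curved}.
\end{proof}

\begin{ex}\label{ex:16}
Let $p=2$ and $G=\Z/4\times(\Z/2)^2$. Then $H^*(G,k)=k[a,b,x,y]/(a^2)$, where $b$ has degree two and $a,x,y$ have degree one. Put $h=x^2+xy+y^2$ and $\z=h^2+axh$. Then $Sq^3\z=ax^2h^2=ax^2\z$, so $\z$ is productive. It is not a zero divisor, so $v=ax^2$ is the only choice, and
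\[
v\,Sq^2\z=ax^4y^2(x+y)^2.
\]
Every multiple of $\z$ lying in $(a)$ is divisible by $h^2$. Hence $v\,Sq^2\z\notin(\z)$, and no diagonal of $\bP(\z)$ is homotopy coassociative.
\end{ex}

\section{Proof of Theorem \ref{thm:elab}}\label{sect:elab}

In this section $p=2$. We treat the repeated factors of $\z$ by means of a universal example. Let $B=\mathbb G_a^l\rtimes\mathbb G_m$ act on $Y=\mathbb A^l$ by translations and dilations. On $Y^2$, the difference of the two $i$-th coordinates is a semi-invariant; call its character $\chi$. This difference is a cocycle, and defines a map $x_i:\chi[-1]\to k$ in $\cD(\mathrm{pt}/B)$.

\begin{lem}\label{lem:universal}
Let $\psi$ be a one-dimensional $kG$-module, and let $g_1,\dots,g_l:\psi[-n]\to k$ be maps in $\cD(kG)$. There is an exact $k$-linear monoidal functor from the thick subcategory of $\cD(\mathrm{pt}/B)$ generated by the powers of $\chi$ to $\cD(kG)$ which sends $x_i$ to $g_i$.
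\end{lem}

\begin{proof}
On complexes $(V_j)_{j\in\Z}$ of vector spaces with an additional weight grading, define
\[
\Phi(V)=\bigoplus_jV_j\ot\chi^j,\qquad\Phi'(V)=\bigoplus_jV_j\ot\psi^j[j(1-n)].
\]
These functors preserve colimits and are symmetric monoidal, since there are no signs. Their right adjoints send $k$ to weight-graded $E_\infty$-algebras $S$ and $S'$. The functor $M\mapsto\Phi(M)\ot_{\Phi(S)}k$ on $\Mod_S$ is symmetric monoidal. It is fully faithful on the weight shifts of $S$, so it identifies the thick subcategory they generate with the one in the statement. In the same way we get a symmetric monoidal functor $\Mod_{S'}\to\cD(kG)$.

Let $F$ be the free $E_2$-algebra over $k$ on a class $x$ of degree one and weight one. By F.~Cohen \cite[Chapter III]{CLM}, $H^*(F)$ is polynomial on the classes $\xi^jx$, $j\geq0$, where $\xi$ is the cup-one square. The class $\xi^jx$ has degree one and weight $2^j$. As $S$ and $S'$ are $E_\infty$-algebras, the $x_i$ and the $g_i$ define $E_2$-maps
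\[
S\longleftarrow F^{\ot l}\longrightarrow S'.
\]
We claim that the first is an equivalence. By the K\"unneth formula we may take $l=1$. The ring $H^*(S)=H^*(\mathbb G_a,k)$ is polynomial on classes of degree one, one in each weight $2^j$ \cite[I.4.27]{Jantzen}. The class $\xi^jx_1$ is nonzero, because it restricts on $\mathbb G_a(\F_2)=\Z/2$ to the generator of $H^1(\Z/2,\F_2)$, which is fixed by $\xi=Sq^0$. This proves the claim.

Extension of scalars along an $E_2$-map is monoidal \cite[4.8.5.16]{HA}. The required functor is therefore given by $\Mod_S\simeq\Mod_{F^{\ot l}}\to\Mod_{S'}\to\cD(kG)$.
\end{proof}

\begin{prop}\label{prop:powers}
With $g_i$ as above and $\lambda_i\in k$, the maps $\sum\lambda_ig_i^2$ and $g_1^3$ are associative.
\end{prop}

\begin{proof}
By Lemma \ref{lem:universal}, it suffices to prove this for the $x_i$.

Let $R$ be a polynomial ring over $\Z_{(2)}$. Call $f\in1+sR[[s]]$ \emph{typical} if $\log f$ involves only the powers $s^{2^i}$. Typical series form a group, and a typical series without a linear term is a typical series in $s^2$. The Artin--Hasse exponential $\AH(s)=\exp(\sum_{i\geq0}s^{2^i}/2^i)$ has coefficients in $\Z_{(2)}$, so $\AH(rs)$ is typical for every $r\in R$.

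Take variables $y_0,y_1,y_2$, and put $a=y_1-y_0$ and $b=y_2-y_1$. The formula
\[
c(s^2)=\frac{\AH(as)\AH(bs)}{\AH((a+b)s)}
\]
defines a typical series $c(t)=1-abt+\cdots$. The coefficient of $t^j$ is homogeneous of degree $2j$ in $a,b$. The right side is a coboundary, so $c$ satisfies the cocycle identity. Reduce modulo $2$, let $t$ span $\cL=\chi^{-2}$, and let $c_i$ be $c$ evaluated on the $i$-th coordinates of $Y^3$. Then $\prod_ic_i(\lambda_it)$ is a multiplicative cocycle with leading term $\sum\lambda_ix_i^2$. Lemma \ref{lem:cocycle} and Proposition \ref{prop:curved} show that this class is associative.

For the cube, take $l=1$ and $x=x_1$. Let $B$ act by affine transformations on $X=\mathbb P^1$, with coordinate $e$, and put $u=y_0-e$. Define $c'$ by
\[
c'(s^2)=c(s)\cdot\frac{\AH(aus)\AH(b(u+a)s)}{\AH((a+b)us)}.
\]
This makes sense, because the right side is typical and its linear coefficient is
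\[
-ab+au+b(u+a)-(a+b)u=0.
\]
The fraction is the coboundary of $\AH((y_1-y_0)(y_0-e)s)$, so $c'$ satisfies the cocycle identity. The coefficient of $t^j$ in $c'(t)$ is homogeneous of degree $4j$ in $a,b,u$, and has degree at most $2j$ in $u$. For $j=1$ the coefficient of $u^2$ is $(a^2+b^2-(a+b)^2)/2=-ab$.

Thus, modulo $2$, the series $c'$ is a multiplicative cocycle on all of $\mathbb P^1$, with
\[
\cL=\cO(2\infty)\ot\chi^{-4},\qquad\Lambda=\textstyle\prod_{j\geq0}\cL^j.
\]
Its leading term $\bar w:\cL^{-1}[-2]\to\cO$ is associative and restricts to $x^2$ at the fixed point $\infty$. The functor $R\Gamma:\cD(\mathbb P^1/B)\to\cD(\mathrm{pt}/B)$ is lax monoidal, and $R\Gamma(\cO)=k$. So $R\Gamma(\bar w)$ is associative.

Restriction $R\Gamma(\cO)\to\cO|_\infty$ is an isomorphism. Hence $R\Gamma(\bar w)$ is the product of $x^2$ with the restriction map
\[
\chi^3[-1]=R\Gamma(\cL^{-1})\longrightarrow\cL^{-1}|_\infty=\chi^2 .
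\]
The fibre of this map is $R\Gamma(\cL^{-1}(-\infty))$. By Serre duality it is, up to a shift and a character, dual to the indecomposable module $H^0(\cO(\infty))=\langle1,e\rangle$. So the map is a nonzero element of $\Ext^1_B(\chi,k)=kx$, and $R\Gamma(\bar w)$ is a nonzero multiple of $x^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elab}]
Clearly (2) implies (1). Let $X_1,\dots,X_r$ be a basis of $H^1(E,\F_2)$.

\emph{(1) implies (3).} For a form $f$ of degree $j$ in $\bar k[X_1,\dots,X_r]$, put $\xi f=\Sq^{j-1}f$. The Cartan formula gives $\xi(fg)=f^2\xi g+g^2\xi f$. Hence $\xi f=\sum_if_i^2X_i$, where $f_i=\partial f/\partial X_i$.

Let $f$ be an irreducible factor of $\operatorname{res}_E\z$ of multiplicity one. Theorem \ref{thm:Y} and the Cartan formula show that $f$ divides $\xi f$. So $\sum f_i^2X_i=0$ in the function field $L$ of the hypersurface $f=0$. Differentiating gives $\sum f_i^2\,dX_i=0$ in $\Omega_{L/\bar k}$.

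The $f_i$ are not all zero in $L$, as $f$ is not a square. Up to a scalar, the only relation among the $dX_i$ is $\sum f_i\,dX_i=0$. Hence $f_i^2=\lambda f_i$ for some $\lambda\in L^\times$, and each $f_i$ equals $0$ or $\lambda$. The equation $\sum f_i^2X_i=0$ now says that a nonempty sum of the $X_i$ vanishes in $L$. So $f$ is a scalar multiple of that sum.

\emph{(3) implies (2).} As $E$ is abelian, restriction $H^*(G,k)\to H^*(N_G(E),k)$ is an isomorphism \cite{Swan}. The restriction functor is therefore a monoidal equivalence between the thick subcategories generated by $k$. So we may assume that $G=E\rtimes W$ with $|W|$ odd. Maps $\psi[-j]\to k$, for characters $\psi$ of $W$, are then the same as $W$-semi-invariant forms of degree $j$.

Factoring over $k$, write $\z=\ell fg^2h^3$ up to a scalar, as follows. The form $\ell$ is the product of the factors of multiplicity one lying in $H^1(E,\F_2)$, and $f$ is the product of the other factors of multiplicity one. The form $h$ is the product of the distinct factors of odd multiplicity at least three. These conditions determine $\ell,f,g,h$ up to scalars, so all four are semi-invariant.

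The factors of $\ell$ form a $W$-invariant set of real characters of $E$. Their sum extends to a representation of $G$, whose Euler class is $\ell$. Thus $\ell$ is associative. So are $g^2$ and $h^3$, by Proposition \ref{prop:powers}.

An irreducible factor of $f$ with a nonzero partial derivative would be squarefree over $\bar k$. By (3) it would be an $\F_2$-linear form, which we have excluded. Hence $f\in k[X_1^2,\dots,X_r^2]$; in particular $f$ is constant if $k$ is perfect. In general, write $f=\sum\lambda_ig_i^2$ with the $\lambda_i$ linearly independent over $k^2$. The character of $f$ has odd order, so it has a square root. By linear independence, each $g_i$ is semi-invariant for this square root. So $f$ is associative by Proposition \ref{prop:powers}, and Lemma \ref{lem:products} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sect:two}

\begin{proof}[Proof of (1)]
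If $\z$ lifts, apply Lemma \ref{lem:cocycle} and Proposition \ref{prop:curved} with $B=Y=G$ and $X$ a point.

Conversely, an $A_m$-structure gives $D$ and $w$ satisfying \eqref{eqn:curved} on $\fa=\prod_{1\le j\le m}I^{\ot j}$. Since $n=2$, each $\gr^j\fa=I^{\ot j}$ lies in nonnegative degrees and has cohomology $k$ in degree zero.

We first find an element $\theta\in\fa$ of degree one, not necessarily invariant, for which $R=w+D\theta+\theta^2$ is zero. For any $\theta$ we have $DR+[\theta,R]=0$. If $R\in F^j$, its image in $\gr^j\fa$ is therefore a $2$-cocycle, and so a coboundary. Changing $\theta$ by an element of $F^j$ then moves $R$ into $F^{j+1}$. Induction on $j$ gives $\theta$.

For $g\in G$, the element $g\theta$ is another solution. Hence
\[
\gamma\longmapsto D\gamma+\theta\gamma-(-1)^{|\gamma|}\gamma\cdot g\theta
\]
is a differential on $k\oplus\fa$. Let $Z_g$ be its space of cycles of degree zero. The associated graded complex has cohomology only in degree zero, so $\gr Z_g\cong\gr\Lambda_m$. In particular $Z_1\cong\Lambda_m$ as an algebra, and each $Z_g$ contains an element $\gamma_g\in1+\fa$.

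We have $Z_g\cdot g(Z_h)\subseteq Z_{gh}$ and $Z_g=Z_1\gamma_g$. Since $Z_1$ is commutative, $\lambda\mapsto\gamma_g\,g(\lambda)\gamma_g^{-1}$ defines an action of $G$ on $Z_1$, which is trivial on $\gr Z_1$. The elements
\[
c(g,h)=\gamma_g\,g(\gamma_h)\,\gamma_{gh}^{-1}
\]
form a $2$-cocycle with values in $U_m$. Modulo $F^2$ we have $d\theta=\pm z$ and $d\gamma_g=g\theta-\theta$. This is the usual comparison between the resolution $I$ and the bar complex, so $c$ lifts $\pm\z$.
\end{proof}

\begin{proof}[Proof of (2)]
Write $U=U_\infty$. Given $\varphi$, let $G$ act by $g(t)=t/(1-\varphi(g)t)$. Then $g-1\mapsto g(t)/t$ is a $G$-map $J_\varphi\to U$ lifting $\varphi$. For $\lambda\in k$, the map $\Z\to U$, $1\mapsto1+\lambda t$, is $N$-equivariant. Applying the transfer, we see that the classes in $V_\varphi$ also lift to $H^2(G,U)$. By (1), the condition is sufficient.

Conversely, suppose that $c\in H^2(G,U)$ lifts $\z$ for some action. Define $\varphi$ by $g(t)\equiv t+\varphi(g)t^2$ modulo $t^3$. The subspace $V_\varphi$ is defined over $\F_p$, and $\varphi_*H^2(G,J_\varphi)\subseteq H^2(G,k)$. So we may extend scalars and assume that $k$ is algebraically closed.

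Let $N_0\subseteq N$ be the kernel of the action. Then $\bar G=G/N_0$ is a $p$-group acting faithfully on $L=k((t))$. As the residue field is algebraically closed, $L^\times$ is a cohomologically trivial $\bar G$-module \cite[X, \S7]{Serre}. Since $k^\times$ is uniquely $p$-divisible, $M=L^\times/k^\times$ is also cohomologically trivial. As an abelian group, $M=U\times t^{\Z}$ is torsion-free.

We claim that $\tr:H^2(N_0,M)\to H^2(G,M)$ is onto. Restriction to $N_0$ is injective in degree two, because $H^1(N_0,M)=0=H^2(\bar G,M)$. The $\bar G$-module $H^2(N_0,M)=H^2(N_0,\Z)\ot M$ is cohomologically trivial, being a tensor product with a torsion-free cohomologically trivial module \cite[IX, \S5]{Serre}. So the norm $\operatorname{res}\circ\tr$ maps it onto its invariants. This proves the claim.

We can therefore write the image of $c$ in $H^2(G,M)$ as
\[
\tr(c')+\tr(\sigma\ot t),\qquad c'\in H^2(N_0,U),\quad\sigma\in H^2(N_0,\Z).
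\]
Applying the valuation $M\to\Z$ gives $\tr\sigma=0$. So $\tr(\sigma\ot1)\in H^2(G,\Z\bar G)$ comes from a class $\sigma'\in H^2(G,J)$, where $J$ is the augmentation ideal of $\Z\bar G$.

The map $H^2(G,U)\to H^2(G,M)$ is injective, since $H^1(G,\Z)=0$. Hence $c$ is the sum of $\tr(c')$ and the image of $\sigma'$ under $g-1\mapsto g(t)/t$. Now apply $U\to k$. The first summand lands in $V_\varphi$, because $c'\in H^2(N_0,\Z)\ot U$ and the transfer factors through $N$. The second lands in $\varphi_*H^2(G,J_\varphi)$, because $J\to k$ factors through $\varphi:J_\varphi\to k$.
\end{proof}

For the corollary we need one formula. Suppose that $G$ acts on $\Lambda_j$ by $g(t)=t+\varphi(g)t^j$, where $j\geq2$. Then $g(u)=u\cdot(1+\varphi(g)u_1t^j)$ for $u=1+u_1t+\cdots\in U_j$. Let $\delta$ be the connecting map of $0\to k\to U_j\to U_{j-1}\to1$, and let $\delta_0$ be the connecting map for the trivial action. If $c\in H^2(G,U_{j-1})$ lifts $\z$, then
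\begin{equation}\label{eqn:delta}
\delta c=\delta_0c+\varphi\,\z.
\end{equation}
For $j=2$ we have $\delta_0=0$ if $p$ is odd. If $p=2$, the maps $\Z/4\to U_2$, $1\mapsto1+\lambda t$, show that $\delta_0=\Sq^1$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Lemma \ref{lem:products} gives one direction. For the other, take $\varphi$ as in Theorem \ref{thm:two}(2), and let $\Z^\varphi$ be $\Z$ with $g$ acting by $(-1)^{\varphi(g)}$. If $\varphi=0$, then $\z$ is the reduction of an integral class. Otherwise $J_\varphi=\Z^\varphi$, and $V_\varphi\subseteq\varphi_*H^2(G,\Z^\varphi)$ because $N$ acts trivially on $\Z^\varphi$. In both cases $\z$ is the reduction of a class in $H^2(G,\Z^\varphi)\cong H^1(G,SO(2)^\varphi)$. A representing $1$-cocycle defines a homomorphism $G\to O(2)$ with this twisted Euler class, and so with $w_2=\z$.

(2) Let $a_i$ and $b_i$ be the standard generators of degrees one and two for the $i$-th cyclic factor, and put $\z=b_1+a_1a_2$. This class is not a zero divisor. Compute cohomology with the tensor product of the two periodic resolutions. The integral cochain complex has differential $q\beta$, where $\beta a_i=b_i$ and $\beta\z=b_1a_2-a_1b_2$. So $\z$ lifts to $H^2(G,\Z/q)$. As $(1+t)^q=1$ in $U_{q-1}$, the class $\z$ is $A_{q-1}$-productive.

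Suppose that $\z$ lifts to $c\in H^2(G,U_q)$ for some action. In $U_q$ we have $u^q=1+u_1^qt^q$. Thus in \eqref{eqn:delta} the term $\delta_0c$ is zero for $j<q$, and equals $\beta\z$ for $j=q$. Assume inductively that the action is trivial modulo $t^j$. If $j<q$, then \eqref{eqn:delta} gives $\varphi\z=0$, so $\varphi=0$ and the action is trivial modulo $t^{j+1}$. At $j=q$ we obtain
\[
b_1a_2-a_1b_2=-\varphi\z=-\varphi b_1,
\]
which is impossible.

(3) If $G$ is cyclic, every productive class is a scalar multiple of a product of Euler classes. Elementary abelian $2$-groups are covered by Theorem \ref{thm:elab}.

Any other $G$ has a direct factor $\Z/q\times\Z/q'$ with $q>2$ and $q'\geq 2$. Inflation and restriction are exact monoidal functors, so it suffices to treat this factor. Suppose that $\z\in H^2(G,k)$ is $A_\infty$-productive, with $\varphi$ as in Theorem \ref{thm:two}(2). The proof of that theorem and \eqref{eqn:delta} give $\varphi\z=-\delta_0\z$.

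If $q'>2$, take $\z=b_1+a_1a_2$. Then $\delta_0\z=0$, so $\z$ is productive and $\varphi$ would have to be zero. But $\z\notin V_0=\langle b_1,b_2\rangle$.

If $q'=2$, choose $\lambda\in k\setminus\F_2$ and take $\z=a_2^2+\lambda a_1a_2$, which is not a zero divisor. Then $\Sq^1\z=\lambda^2a_1\z$, so $\z$ is productive and $\varphi$ would have to be $\lambda^2a_1$. Every character of the index two subgroup $N$ extends to $G$, so $V_\varphi=0$. Finally, $\varphi_*H^2(G,J_\varphi)\subseteq\lambda^2H^2(G,\F_2)$, and this set does not contain $\z$.
\end{proof}

\end{document}
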